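# Gabor frame bound optimization beyond the hexagonal lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faulhuber and Strohmer conjectured that the hexagonal lattice optimizes both frame bounds of Gaussian Gabor systems among all periodic sets of a given density. We disprove this for each of the two bounds. At every integer density $n\ge2$, and on an interval of fixed length around it, a small periodic modulation of the hexagonal lattice has a better lower or upper bound than every lattice. We also study the hyperbolic secant over general lattices. It admits tight frames exactly at the densities $\sqrt D$, where $D$ is the discriminant of a real quadratic order, and it admits non-frames at every density.

## 1. Introduction

Given a window and a density, which subset of the time-frequency plane has the best frame bounds? For the Gaussian the expected answer is the hexagonal lattice. For the hyperbolic secant the question has been answered among rectangular lattices of integer density. We show the following.

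> - *Gaussian, upper bound*: no lattice is optimal at or near the densities $4,6,8,\dots$
> - *Gaussian, lower bound*: no lattice is optimal at or near the densities $2$, $4$ and $3,5,7,\dots$
> - *Hyperbolic secant*: lattices from real quadratic fields give tight frames, while no density guarantees the frame property. We find the optimal distance from tightness up to a power of the density.

Strohmer and Beaver [17] conjectured that the hexagonal lattice minimizes the condition number of Gaussian Gabor frames among lattices. For even densities this follows from two stronger results. The hexagonal lattice minimizes the upper bound (Faulhuber [4], using Montgomery's theorem [14]) and maximizes the lower bound (Bétermin, Faulhuber and Steinerberger [2]). Rectangular lattices were treated earlier in [7].

Faulhuber and Strohmer [8] named the optimization problems for the upper bound, the lower bound and their ratio *quantum packing*, *quantum covering* and *quantum paving*. They conjectured that the hexagonal lattice solves all three among periodic configurations of any fixed density. The classical counterpart, universal optimality of the hexagonal lattice, has since been established in the preprint [15]; see also [5]. Our main result shows that the conjecture fails for quantum packing and for quantum covering, even locally.

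The competitors are obtained by displacing the lattice points along a sine wave. This weakens the coefficients in Janssen's representation of the frame operator, which pulls the spectrum inwards. It also creates new terms, which push the spectrum outwards. In the diffraction theory of modulated crystals these are the familiar Debye–Waller factor and satellite peaks. Because time-frequency shifts do not commute, the satellites carry additional phases. We choose the wave so that they cancel, fully or in part, at one end of the spectrum. We improve one bound at a time, and the quantum paving problem remains open.

For the hyperbolic secant, Faulhuber and Shafkulovska [6] proved that the square lattice is the best rectangular lattice of integer density. They pointed out that for general lattices neither a sufficient density condition nor an optimality result is known. We address both points.

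Section 2 states the results. Section 3 fixes the notation, and Section 4 provides two auxiliary lemmas. The proofs are in Section 5 for the Gaussian and in Section 6 for the hyperbolic secant.

## 2. The results

We write $A(\Gamma)$ and $B(\Gamma)$ for the sharp frame bounds over $\Gamma\subset\mathbb R^2$, and $\kappa=B/A$. A *periodic set* is a finite union of translates of a lattice.

### 2.1. Gaussian

Let $\varphi(t)=2^{1/4}e^{-\pi t^2}$. Every lattice $\Lambda$ of density $\delta$ satisfies $A(\Lambda)<\delta<B(\Lambda)$.

**Theorem 2.1.** *For every $r>0$ there are $\eta,c>0$ with the following property. Let $n\geq2$ be an integer and $|\delta-n|\le\eta$.*

*(i) If $n\ge4$ is even, there is a periodic set $\Gamma$ of density $\delta$ such that*
$$B(\Gamma)-\delta\le(1-c)\,\big(B(\Lambda)-\delta\big)\quad\text{for every lattice $\Lambda$ of density $\delta$.}$$

*(ii) If $n$ is odd or $n\in\{2,4\}$, there is a periodic set $\Gamma$ of density $\delta$ such that*
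$$\delta-A(\Gamma)\le(1-c)\,\big(\delta-A(\Lambda)\big)\quad\text{for every lattice $\Lambda$ of density $\delta$.}$$

*In both cases $\Gamma$ is obtained by moving each point of the hexagonal lattice by less than $r$ times the minimal distance.*

The constants do not depend on $n$. So each of the two conjectured optimality properties fails for a positive proportion of all densities, and the relative gain does not disappear as $\delta\to\infty$. At density $4$ the hexagonal lattice is not a local optimizer of either bound.

### 2.2. Hyperbolic secant

Let $g(t)=(\pi/2)^{1/2}\operatorname{sech}(\pi t)$. Every rectangular lattice of density greater than $1$ yields a frame [12]. Let
$$\mathcal D=\{D\in\mathbb N: D\equiv0,1 \bmod 4,\ D\text{ not a square}\}=\{5,8,12,13,17,\dots\}.$$

**Theorem 2.2.** *Consider Gabor systems with window $g$.*

*(i) A lattice $\Lambda$ of density $\delta$ yields a tight frame if and only if $\delta^2x\omega$ is a nonzero integer for all $(x,\omega)\in\Lambda\setminus\{0\}$. Such a lattice exists if and only if $\delta^2\in\mathcal D$.*

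*(ii) For every $\delta>0$, the lattice of density $\delta$ generated by $\frac{\sqrt7}2(1,1)$ and $\frac1{\sqrt7\,\delta}(1,-1)$ does not yield a frame.*

*(iii) Let $\kappa_*(\delta)$ be the infimum of $\kappa$ over all lattices of density $\delta$. For all sufficiently large $\delta$,*
$$\delta^{-9}\operatorname{dist}(\delta^2,\mathcal D)\,e^{-\pi\delta}\le\kappa_*(\delta)-1\le\delta^{4}\operatorname{dist}(\delta^2,\mathcal D)\,e^{-\pi\delta}.$$

For example, $A=B=\sqrt5$ for the lattice
$$\tfrac1{\sqrt5}\Big\{\big(m+l\tfrac{1+\sqrt5}2,\ m+l\tfrac{1-\sqrt5}2\big):m,l\in\mathbb Z\Big\}.$$
For comparison, (3.3) below gives $\kappa-1\ge e^{-\pi\sqrt\delta}$ for $g$ over rectangular lattices, and $\kappa-1\ge e^{-\pi\delta/\sqrt3}$ for the Gaussian over any lattice.

## 3. Notation and preliminaries

For $z=(x,\omega)$ and $z'=(x',\omega')$ put
$$\rho(z)f(t)=e^{-\pi ix\omega}e^{2\pi i\omega t}f(t-x),\qquad [z,z']=x'\omega-x\omega'.$$
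Then $\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')$ and $\langle\varphi,\rho(z)\varphi\rangle=e^{-\pi|z|^2/2}$.

For a Schwartz window $f$ of norm $1$, the frame operator is $S_\Gamma=\sum_{\gamma\in\Gamma}\langle\,\cdot\,,\rho(\gamma)f\rangle\rho(\gamma)f$. The bounds $A(\Gamma)$ and $B(\Gamma)$ are the endpoints of its spectrum.

A lattice $\Lambda$ of density $\delta$ has the adjoint lattice $\Lambda^\circ=\delta\Lambda$. We use two standard facts [9, 10]. The first is Janssen's representation
$$S_\Lambda=\delta\sum_{\mu\in\Lambda^\circ}\langle f,\rho(\mu)f\rangle\,\rho(\mu).\tag{3.1}$$
The second is the duality principle: the Gram matrix $G$ of $(\rho(\mu)f)_{\mu\in\Lambda^\circ}$ satisfies
$$A(\Lambda)/\delta\le G\le B(\Lambda)/\delta.\tag{3.2}$$
Its $2\times2$ principal submatrices show that
$$\kappa(\Lambda)-1\ge|\langle f,\rho(\mu)f\rangle|,\qquad\mu\in\Lambda^\circ\setminus\{0\}.\tag{3.3}$$

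For a lattice $\mathcal L$ of density $1$ let $\theta_{\mathcal L}(\alpha)=\sum_{u\in\mathcal L}e^{-\pi\alpha|u|^2}$. Among these lattices, the hexagonal one

- **(T1)** minimizes $\theta_{\mathcal L}(\alpha)$ for every $\alpha>0$ [14];
- **(T2)** maximizes $\min_z\sum_{u\in\mathcal L}e^{-\pi\alpha|u|^2}e^{2\pi iu\cdot z}$ for every $\alpha>0$ ([2, Theorem 1.1], after Poisson summation);
- **(T3)** minimizes $\theta_{\mathcal L}(\alpha)-\sqrt2\,\theta_{\mathcal L}(2\alpha)$ for every $\alpha\ge1$ [13].

These three results serve only to pass from the hexagonal lattice to all lattices.

Let
$$\mathcal H=\big\{v=(v_1,v_2)=\big(m+\tfrac l2,\tfrac{\sqrt3}2l\big):m,l\in\mathbb Z\big\},\qquad L=\big(\tfrac{2\delta}{\sqrt3}\big)^{1/2},\qquad q=e^{-\pi\delta/\sqrt3}.$$
In Sections 4 and 5, the letters $m,l$ always denote the integer coordinates of $v$. The hexagonal lattice of density $\delta$ is $(L/\delta)\mathcal H$. Its adjoint is $L\mathcal H$, and $\langle\varphi,\rho(Lw)\varphi\rangle=q^{|w|^2}$ for $w\in\mathbb R^2$.

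## 4. Preparations

We treat both bounds at once, using a sign $\varepsilon$. Call $(\varepsilon,n)$ *admissible* if $\varepsilon=1$ and $n$ is as in Theorem 2.1(i), or if $\varepsilon=-1$ and $n$ is as in (ii). For the Gaussian and a set $\Gamma$ of density $\delta$, put
$$T_\Gamma=\frac{S_\Gamma-\delta}{\delta q},\qquad e_\varepsilon(\Gamma)=\max\operatorname{spec}(\varepsilon T_\Gamma).$$
The claim of Theorem 2.1 is then $e_\varepsilon(\Gamma)\le(1-c)e_\varepsilon(\Lambda)$.

Let $X$ be the set of unimodular functions $\chi$ on $\mathcal H$ with
$$\chi(v)\chi(v')=(-1)^{n(lm'-ml')}\chi(v+v').$$
It contains $\chi_0(v)=(-1)^{n(m+l+ml)}$, and it is the torus of all functions $\chi_0(v)e^{iy\cdot v}$, $y\in\mathbb R^2$. For even $n$ we have $\chi_0=1$, and $X$ contains $\chi_\pm(v)=e^{\pm4\pi iv_1/3}$. For odd $n$, $\chi_0$ equals $1$ on $2\mathcal H$ and $-1$ elsewhere. Define
$$Z=\begin{cases}\{\chi_+,\chi_-\}&\text{if }\varepsilon=-1\text{ and }n\in\{2,4\},\\ \{\chi_0\}&\text{for the other admissible pairs.}\end{cases}$$
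The set $Z$ is closed under complex conjugation. Each $\chi\in Z$ is invariant under rotation by $2\pi/3$ and under $(v_1,v_2)\mapsto(v_1,-v_2)$.

### 4.1. A bound for all lattices

**Lemma 4.1.** *Let $(\varepsilon,n)$ be admissible, $\chi\in Z$ and $\tilde q=q\,e^{-\pi|\delta-n|/\sqrt3}$. Every lattice $\Lambda$ of density $\delta$ satisfies*
$$e_\varepsilon(\Lambda)\ge h(\delta,n):=\frac\varepsilon q\sum_{v\ne0}\tilde q^{\,|v|^2}\chi(v).$$

*Proof.* Write $\Lambda^\circ=\sqrt\delta\,\mathcal L$, where $\mathcal L$ has density $1$. The matrix $G$ in (3.2) has the entries $e^{-\pi\delta|u-u'|^2/2-\pi i\delta[u,u']}$, $u,u'\in\mathcal L$. Multiply it entrywise by
$$e^{-\pi|\delta-n||u-u'|^2/2+\pi i(\delta-n)[u,u']}.$$
This multiplier is the Gram matrix of the unit vectors $\rho(|\delta-n|^{1/2}u)\varphi$, or its complex conjugate. By Schur's product theorem the product still satisfies (3.2). Its entries are
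$$e^{-\pi\alpha|u-u'|^2}(-1)^{n[u,u']},\qquad\alpha=\tfrac12(\delta+|\delta-n|)\ge1.$$

Let $\xi$ be a unimodular function on $\mathcal L$ with $\xi(u)\xi(u')=(-1)^{n[u,u']}\xi(u+u')$. It is a bounded eigenfunction of this matrix. Testing with its truncations to large discs gives
$$A(\Lambda)/\delta\le\sum_{u\in\mathcal L}e^{-\pi\alpha|u|^2}\xi(u)\le B(\Lambda)/\delta.$$
For even $n$ every character $\xi$ is allowed, and the claim follows from (T1) or (T2). For odd $n$ take $\xi=1$ on $2\mathcal L$ and $\xi=-1$ elsewhere. The sum is then
$$2\theta_{\mathcal L}(4\alpha)-\theta_{\mathcal L}(\alpha)=-\big(\theta_{\mathcal L}(\alpha)-\sqrt2\,\theta_{\mathcal L}(2\alpha)\big)-\sqrt2\big(\theta_{\mathcal L}(2\alpha)-\sqrt2\,\theta_{\mathcal L}(4\alpha)\big).$$
By (T3) it is largest for the hexagonal lattice. ∎

### 4.2. Perturbation of a spectral edge

Fix $s\in\mathbb R$ and put $\psi(v)=l-sv_1$. A *model* is a family of unitaries $U$ and $W_v$, $v\in\mathcal H$, on some Hilbert space, with
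$$W_vW_{v'}=(-1)^{n(lm'-ml')}W_{v+v'},\qquad W_vU=e^{2\pi i\psi(v)}UW_v.\tag{4.1}$$
These relations depend on $n$ only through its parity.

The $W_v$ commute and have a joint spectral measure $\Pi$ on $X$. We identify an absolutely convergent series $M=\sum c_vW_v$ with the continuous function $M(\chi)=\sum c_v\chi(v)$. With $(\tau\chi)(v)=e^{-2\pi isv_1}\chi(v)$, the second relation gives $U\Pi(\Omega)U^*=\Pi(\tau\Omega)$.

The next lemma is the usual second order perturbation formula, in a form that applies to continuous spectrum.

**Lemma 4.2.** *Let $T_0,M,\widetilde M,K,Y$ be continuous functions on $X$, with $T_0$ and $K$ real. Suppose that, in a model, the self-adjoint operators $T(t)$ have the norm expansion*
$$T(t)=T_0+t\,(UM+U^*\widetilde M)+t^2\big(U^2Y+(U^2Y)^*-K\big)+O(t^3).\tag{4.2}$$
*Put $h=\max_X\varepsilon T_0$ and $P=h-\varepsilon T_0$. Assume that the zero set of $P$ is $Z$, that $\tau^{-1}Z$, $Z$, $\tau Z$ are pairwise disjoint, and that*
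$$R(\chi):=\frac{|M(\chi)|^2}{P(\tau\chi)}+\frac{|\widetilde M(\chi)|^2}{P(\tau^{-1}\chi)}<\varepsilon K(\chi)\qquad(\chi\in Z).\tag{4.3}$$
*Then there is $c'>0$ such that $\varepsilon T(t)\le h-c't^2$ for all small $t$.*

*Proof.* Choose an open set $\Omega\supset Z$ and $\sigma\in(0,1)$ such that $\tau^{-1}\Omega$, $\Omega$, $\tau\Omega$ are pairwise disjoint and $R/(1-\sigma)\le\varepsilon K-\sigma$ on $\Omega$. Outside $\Omega$ we have $P\ge p_0>0$.

Write $f=f_0+f_1$ with $f_0=\Pi(\Omega)f$, and put $V=UM+U^*\widetilde M$. The vectors $UMf_0$, $U^*\widetilde Mf_0$ and $U^2Yf_0$ have spectral support in $\tau\Omega$, $\tau^{-1}\Omega$ and $\tau^2\Omega$, respectively. Hence
$$\langle Vf_0,f_0\rangle=\langle U^2Yf_0,f_0\rangle=0,\qquad\|P^{-1/2}Vf_0\|^2=\langle Rf_0,f_0\rangle.$$
Since $2t^2\|f\|\|f_1\|\le|t|\|f_1\|^2+|t|^3\|f\|^2$, we obtain
$$\langle(h-\varepsilon T(t))f,f\rangle\ge\langle Pf_1,f_1\rangle-2|t|\,|\langle Vf_0,f_1\rangle|+\varepsilon t^2\langle Kf_0,f_0\rangle-C\big(|t|\|f_1\|^2+|t|^3\|f\|^2\big).$$
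By the Cauchy–Schwarz inequality,
$$2|t|\,|\langle Vf_0,f_1\rangle|\le(1-\sigma)\langle Pf_1,f_1\rangle+\frac{t^2}{1-\sigma}\langle Rf_0,f_0\rangle.$$
So the quadratic form is at least
$$\sigma p_0\|f_1\|^2+\sigma t^2\|f_0\|^2-C\big(|t|\|f_1\|^2+|t|^3\|f\|^2\big).$$
For small $t$ this is at least $\frac\sigma2t^2\|f\|^2$. ∎

# Proofs

## 5. The Gaussian

### 5.1. The modulated lattice

For rational $s$ and real $b,t$, define
$$\gamma_v=\frac L\delta\Big(v+\frac{\sqrt3\,t}{2\pi}\sin\Big(\frac{2\pi\psi(v)}n\Big)\,(1,-b)\Big),\qquad\Gamma=\{\gamma_v:v\in\mathcal H\}.\tag{5.1}$$
For small $t$ these points are distinct. Put
$$k=\tfrac1n\big(1,\tfrac{\sqrt3}2s\big),\qquad a(w)=w_2+bw_1,\qquad W_v=\rho(Lv),\qquad U=\rho(Lk).$$
Since $\frac2{\sqrt3}[v,k]=\psi(v)/n$, we have
$$W_vW_{v'}=e^{\pi i\delta(lm'-ml')}W_{v+v'},\qquad W_vU=e^{2\pi i\delta\psi(v)/n}UW_v.\tag{5.2}$$
For $\delta=n$ this is a model.

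**Lemma 5.1.** *The set $\Gamma$ is periodic of density $\delta$. With $J_j$ denoting the Bessel functions,*
$$T_\Gamma=\sum_{(v,j)\in\mathcal H\times\mathbb Z\setminus\{(0,0)\}}c(v,j)\,U^jW_v,\qquad c(v,j)=J_j\big(2t\,a(v+jk)\big)\,q^{|v+jk|^2-1}\,e^{\pi ij\delta\psi(v)/n}.\tag{5.3}$$

*Proof.* Choose $N\in\mathbb N$ with $Nk\in\mathcal H$. Then $\Gamma$ is the union of the $N^2$ cosets $\gamma_u+N(L/\delta)\mathcal H$, $u\in\mathcal H/N\mathcal H$. Conjugating (3.1) by $\rho(\gamma_u)$ and summing over $u$ gives
$$\frac{S_\Gamma}\delta=\sum_{w\in N^{-1}\mathcal H}q^{|w|^2}\rho(Lw)\,\frac1{N^2}\sum_ue^{2\pi i[\gamma_u,Lw]}.$$
Here
$$[\gamma_u,Lw]=\tfrac2{\sqrt3}[u,w]-\tfrac t\pi a(w)\sin\big(\tfrac{4\pi}{\sqrt3}[u,k]\big).$$
The expansion $e^{-iy\sin\phi}=\sum_jJ_j(y)e^{-ij\phi}$ yields
$$e^{2\pi i[\gamma_u,Lw]}=\sum_jJ_j(2t\,a(w))\,e^{\frac{4\pi i}{\sqrt3}[u,w-jk]}.$$
The average of the last exponential over $u$ is $1$ if $w-jk\in\mathcal H$, and $0$ otherwise. Finally, $\rho(L(v+jk))=e^{\pi ij\delta\psi(v)/n}U^jW_v$, and the term $(v,j)=(0,0)$ is the identity. ∎

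For $q\le e^{-2}$, uniformly in $z\in\mathbb R^2$ and $d\ge1$, we have
$$\sum_{w\in z+\mathcal H}|w|^dq^{|w|^2}\le C\sup_{y>0}y^de^{-y^2}\le Cd^{d/2}.\tag{5.4}$$
The coefficients of $y^d$ in all the $J_j(2y)$ have absolute sum $2^d/d!$. So the sequence $c$ is an entire function of $t$ with values in $\ell^1$.

In Sections 5.2–5.5 we take $\delta=n$. Then (5.3) has the expansion (4.2), with
$$\begin{aligned}T_0(\chi)&=\sum_{v\ne0}q^{|v|^2-1}\chi(v),\qquad K(\chi)=\sum_va(v)^2q^{|v|^2-1}\chi(v),\\ M(\chi)&=\sum_va(v+k)\,q^{|v+k|^2-1}e^{\pi i\psi(v)}\chi(v),\qquad\widetilde M(\chi)=M(\bar\chi).\end{aligned}\tag{5.5}$$
The last identity follows from $J_{-1}=-J_1$ and the substitution $v\mapsto-v$. We do not need the formula for $Y$.

### 5.2. The extremal points

**Lemma 5.2.** *For admissible $(\varepsilon,n)$, the function $\varepsilon T_0$ attains its maximum exactly on $Z$.*

*Proof.* Note that $q<0.027$. For $\varepsilon=1$ the claim is clear, since all coefficients are positive.

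Let $n$ be odd and $\chi=\chi_0e^{iy\cdot v}$. From $1-\cos2\phi\le4(1-\cos\phi)$ we get
$$\begin{aligned}q\big(T_0(\chi)-T_0(\chi_0)\big)&=\sum_{v\ne0}\Big(q^{|v|^2}\big(1-\cos(y\cdot v)\big)-2q^{4|v|^2}\big(1-\cos(2y\cdot v)\big)\Big)\\&\ge(1-8q^3)\sum_{v\ne0}q^{|v|^2}\big(1-\cos(y\cdot v)\big).\end{aligned}$$
This is positive unless $\chi=\chi_0$.

Let $n$ be even and $\varepsilon=-1$. The location of the minimum is due to Baernstein [1]; we include a short argument that also gives uniqueness. Let $v^+$ be the rotation of $v$ by $\pi/3$. The sum of $\chi$ over the six rotations of $v\ne0$ equals
$$|1+\chi(v)+\chi(v^+)|^2-3.$$
The kernel $\mathcal H'$ of $\chi_+$ is a hexagonal lattice whose shortest vectors are the $v+v^+$ with $|v|=1$. On each orbit outside $\mathcal H'$, the character $\chi_+$ gives the least possible sum, $-3$.

For $|v|=1$ put $z=1+\chi(v)+\chi(v^+)$. The modulus $|z|$ does not depend on the choice of $v$. The identity $\chi(v+v^+)-1=\chi(v+v^+)\bar z-z$ gives $|\chi(v+v^+)-1|\le2|z|$.

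There are $6j$ points $u\in\mathcal H'$ at graph distance $j$ from $0$. They satisfy $|u|^2\ge9j^2/4$ and $1-\operatorname{Re}\chi(u)\le2j^2|z|^2$. Therefore
$$q\big(T_0(\chi)-T_0(\chi_+)\big)\ge|z|^2\Big(q-12\sum_{j\ge1}j^3q^{9j^2/4}\Big)\ge\tfrac12q|z|^2.$$
Finally, $z=0$ only for $\chi=\chi_\pm$, and $T_0(\chi_+)=T_0(\chi_-)$. ∎

### 5.3. A criterion

Fix $p\in\mathbb R$, put $b=\sqrt3\,ps/(2n)$, and let $s\to0$. For small $s\neq0$ the sets $\tau^{-1}Z$, $Z$, $\tau Z$ are pairwise disjoint. For $\chi\in Z$ define
$$\Delta=\frac\varepsilon2\sum_v|v|^2q^{|v|^2-1}\chi(v).$$
This number is real and does not depend on the choice of $\chi\in Z$. The unit vectors contribute $6$ or $3$ to $2\Delta$. The remaining terms have absolute sum $18q^2+24q^3+\dots<20q^2$. Thus
$$2\Delta\ge3-20q^2>0.$$

By the threefold rotational symmetry, the first moments of $\varepsilon q^{|v|^2-1}\chi(v)$ vanish, and its second moments in $v_1$ and in $v_2$ both equal $\Delta$. Consequently
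$$P(\tau^{\pm1}\chi)=2\pi^2\Delta s^2+O(s^3),\qquad\varepsilon K(\chi)=\Delta+O(s).\tag{5.6}$$
Since $\widetilde M(\chi)=M(\bar\chi)$ and $\bar Z=Z$, condition (4.3) holds for small $s\ne0$ as soon as
$$\lim_{s\to0}\frac{|M(\chi)|}{|s|}<\pi\Delta\qquad(\chi\in Z).\tag{5.7}$$

To compute this limit, write $x=v_1+1/n$. By (5.5),
$$M(\chi)=\frac{\sqrt3}{2q}\sum_v(-1)^l\chi(v)\Big(l+\frac sn(1+px)\Big)q^{x^2+\frac34(l+s/n)^2}e^{-\pi isv_1}.$$
We expand in $s$. Terms that are odd in $l$ cancel by the reflection symmetry of $\chi$. This removes the constant term and the contribution of $e^{-\pi isv_1}$ to the linear term. What remains is
$$M(\chi)=\frac{\sqrt3}{2nq}F(\chi)\,s+O(s^2),$$
where
$$F(\chi)=\sum_v(-1)^l\chi(v)\Big(1-\frac{\sqrt3}2\pi nl^2+px\Big)q^{x^2+3l^2/4}.\tag{5.8}$$
Hence Lemma 4.2 applies, for all small rational $s\ne0$, once we find a real $p$ with
$$|F(\chi)|<\frac{\pi nq}{\sqrt3}\,(3-20q^2)\qquad(\chi\in Z).\tag{5.9}$$

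### 5.4. The upper bound for even $n\geq4$ and the lower bound for odd $n\geq3$

Here $Z=\{\chi_0\}$, and $F(\chi_0)$ is a real affine function of $p$. We show that its slope
$$\sum_v(-1)^l\chi_0(v)\,x\,q^{x^2+3l^2/4}$$
is nonzero for $n\ge3$. Then $F(\chi_0)=0$ for a suitable $p$, and (5.9) holds.

The term $v=0$ equals $\frac1ne^{-\pi/(\sqrt3n)}>0.54/n$. We have $q<0.0044$, so the function $yq^{y^2}$ is at most $0.19$ and decreases for $y\ge\frac13$. The other terms with $l=0$ therefore have absolute sum at most
$$2\sum_{j\ge1}\big(j-\tfrac13\big)q^{(j-1/3)^2}<1.34\,q^{4/9}.$$
For each fixed $l$,
$$\sum_m|x|q^{x^2}\le0.38+2\sum_{j\ge1}jq^{j^2}<0.4.$$
So the terms with $l\ne0$ contribute less than $0.81\,q^{3/4}$.

The quantity $n(1.34\,q^{4/9}+0.81\,q^{3/4})$ decreases for $n\ge3$ and is less than $0.41$ at $n=3$. Thus the term $v=0$ dominates, and the slope is positive.

### 5.5. The lower bound for $n=2$ and $n=4$

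Since $F(\chi_-)=\overline{F(\chi_+)}$, it suffices to consider $\chi_+$.

**The case $n=2$.** Here $q=0.02657\ldots$, and the right side of (5.9) exceeds $0.28$. Take $p=0$. For each $l$ the set of values of $x$ is symmetric about $0$, so
$$|F(\chi_+)|=\Big|\sum_v(-1)^l\cos\big(\tfrac{4\pi x}3\big)\big(1-\sqrt3\pi l^2\big)q^{x^2+3l^2/4}\Big|.$$
The terms with $x^2+3l^2/4<2$ are those with $l=0$, $x=\pm\frac12$ and those with $l=\pm1$, $x\in\{0,\pm1\}$. Their sum is
$$-q^{1/4}+2(\sqrt3\pi-1)\big(q^{3/4}-q^{7/4}\big)=-0.4037\ldots+0.5692\ldots=0.165\ldots$$
The other terms have absolute sum at most $2q^{9/4}+4(4\sqrt3\pi-1)q^{13/4}+\dots<0.002$. Hence $|F(\chi_+)|<0.17$, and (5.9) holds.

In this case the points of (5.1) move only along their rows, by a slowly varying amount whose sign alternates from row to row.

**The case $n=4$.** Here $q=0.000706\ldots$, and the right side of (5.9) exceeds $0.0153$. Take $p=-3.64$ and put $\zeta=e^{2\pi i/3}$.

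The terms with $x^2+3l^2/4<2$ are those with $l=0$, $x\in\{\frac14,-\frac34,\frac54\}$ and those with $l=\pm1$, $x\in\{-\frac14,\frac34\}$. Their sum is $C_0+C_1\zeta+C_2\zeta^2$, where, with errors below $10^{-5}$,
$$\begin{aligned}C_0&=0.09\,q^{1/16}\approx0.05719,\\ C_1&=3.73\,q^{9/16}+2(2\sqrt3\pi+1.73)\,q^{21/16}\approx0.06484,\\ C_2&=2(2\sqrt3\pi-1.91)\,q^{13/16}-3.55\,q^{25/16}\approx0.04937.\end{aligned}$$
The other terms start with $q^{37/16}<6\cdot10^{-8}$ and have absolute sum below $10^{-5}$. We have
$$\big|C_0-\tfrac12(C_1+C_2)\big|<0.0002,\qquad\tfrac{\sqrt3}2|C_1-C_2|<0.0135.$$
So $|F(\chi_+)|<0.014$, and (5.9) holds.

### 5.6. Large densities

To make the constants independent of $n$, we also treat the limit $n\to\infty$, $\delta-n\to0$, with $n$ of fixed parity. Here $\varepsilon=(-1)^n$ and $Z=\{\chi_0\}$.

Fix $\beta\in\mathbb R$, a rational $s\in(0,1]$ and $|t|\le1$. In (5.1) we now take
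$$b=-\tfrac{\sqrt3}2s+\beta snq,\qquad\text{so that}\qquad a(k)=\beta sq.$$

**Lemma 5.3.** *The coefficients $c(v,j)$ in (5.3) converge in $\ell^1$ to those of*
$$T_\infty(t)=t\beta s\,(U+U^*)+\sum_{|v|=1}\sum_{j\in\mathbb Z}J_j\big(\sqrt3\,t\psi(v)\big)\,e^{-j(2\pi v_1/\sqrt3+\pi sv_2)}\,e^{\pi ij\psi(v)}\,U^jW_v.$$

*Proof.* We use $|J_j(2y)|\le|y|^{|j|}/|j|!$ and $|k|\le2/n$. For large $n$ we also have $|a(w)|\le2|w|$. By (5.4), the terms with $|j|>n/10$ contribute at most
$$Cq^{-1}\sum_{j>n/10}\frac{2^jj^{j/2}}{j!},$$
which tends to $0$.

Now let $|j|\le n/10$, so that $|jk|\le\frac15$.

- The terms with $|v|\ge\sqrt3$ contribute at most $C\sum_{|v|\ge\sqrt3}e^{2|v|}q^{(|v|-1/5)^2-1}$, which tends to $0$.
- The terms with $|v|=1$ converge individually to the stated limits and are dominated by $C^{|j|}/|j|!$.
- For $v=0$ we have $c(0,\pm1)\to t\beta s$ and $|c(0,j)|\le q^{-1}(e|\beta|q)^{|j|}$. So the terms with $|j|\ge2$ contribute $O(q)$. ∎

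In any model, $T_\infty(t)$ has the expansion (4.2), with $\widetilde M(\chi)=M(\bar\chi)$ and
$$T_0(\chi)=\sum_{|v|=1}\chi(v),\qquad K(\chi)=\tfrac34\sum_{|v|=1}\psi(v)^2\chi(v),$$
$$M(\chi)=\beta s+\tfrac{\sqrt3}2\sum_{|v|=1}\psi(v)\,e^{-2\pi v_1/\sqrt3-\pi sv_2}\,e^{\pi i\psi(v)}\chi(v).$$
The function $\varepsilon T_0$ has the maximum $h=6$, attained only at $\chi_0$. Moreover, (5.6) holds with $\Delta=3$.

As before, terms odd in $l$ cancel, and
$$M(\chi_0)=s\Big(\beta-\varepsilon\tfrac{\sqrt3}2\sum_{|v|=1}(-1)^l(v_1+\pi lv_2)\,e^{-2\pi v_1/\sqrt3}\Big)+O(s^2).$$
We choose the real number $\beta$ so that the bracket vanishes. Then (5.7) holds, and Lemma 4.2 applies to $T_\infty(t)$ for small rational $s>0$.

### 5.7. Proof of Theorem 2.1

We use a standard semicontinuity argument for spectra in noncommutative tori (compare [3]).

Suppose that the theorem fails for some $r$ and $\varepsilon$. Then there are admissible pairs $(\varepsilon,n_i)$ and densities with $\delta_i-n_i\to0$ for which the conclusion fails with $c=1/i$. After passing to a subsequence, either $n_i$ is constant, or $n_i\to\infty$ with constant parity.

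In the first case choose $s$ and $b$ as in Sections 5.3–5.5, and let $T(t)$ be the series (5.3) for $\delta=n_i$. In the second case choose them as in Section 5.6, and let $T(t)=T_\infty(t)$. Let $\Gamma_i$ be the set (5.1) of density $\delta_i$. For fixed small $t$, the coefficients of $T_{\Gamma_i}$ converge in $\ell^1$ to those of $T(t)$. This follows from (5.4) and dominated convergence in the first case, and from Lemma 5.3 in the second.

Consider the $C^*$-algebra of bounded sequences of operators on $L^2(\mathbb R)$ modulo sequences tending to $0$ in norm, faithfully represented on a Hilbert space. By (5.2), the classes of the sequences $(W_v^{(i)})_i$ and $(U^{(i)})_i$ satisfy (4.1). In this model, $T(t)$ is the class of $(T_{\Gamma_i})_i$.

Fix $t\ne0$ so small that Lemma 4.2 applies and that the displacements in (5.1) are less than $\min(r,\frac12)$ times the minimal distance. Then $\varepsilon T(t)\le h-c't^2$ in the quotient algebra, which means that
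$$\limsup_{i\to\infty}e_\varepsilon(\Gamma_i)\le h-c't^2.$$
On the other hand, Lemma 4.1 gives $e_\varepsilon(\Lambda)\ge h(\delta_i,n_i)$ for all lattices of density $\delta_i$. In both cases $h(\delta_i,n_i)\to h>0$. So for large $i$ the set $\Gamma_i$ satisfies the conclusion with $c=1/i$, a contradiction. ∎

## 6. The hyperbolic secant

We start from the known formula for the ambiguity function (compare [11, Section 7]):
$$\mathcal A(x,\omega):=\langle g,\rho(x,\omega)g\rangle=\int_{\mathbb R}\frac{\pi e^{-2\pi i\omega t}\,dt}{\cosh2\pi t+\cosh\pi x}=\frac{\sin\pi x\omega}{\pi x\omega}\cdot\frac{\pi x}{\sinh\pi x}\cdot\frac{\pi\omega}{\sinh\pi\omega}.\tag{6.1}$$
Put $Q(x,\omega)=x\omega$. Then $\mathcal A(\mu)=0$ exactly when $Q(\mu)\in\mathbb Z\setminus\{0\}$.

In a basis $(x_1,\omega_1)$, $(x_2,\omega_2)$ of $\Lambda^\circ$, the function $Q$ is a binary quadratic form of discriminant $(x_1\omega_2-x_2\omega_1)^2=\delta^2$.

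### 6.1. Tight frames

By (3.1) and (3.3), the frame is tight if and only if $\mathcal A$ vanishes on $\Lambda^\circ\setminus\{0\}$. This is the condition in Theorem 2.2(i). It says that $Q$ is an integral form on $\Lambda^\circ$ without nontrivial zeros. The discriminant $\delta^2$ of such a form lies in $\mathcal D$.

Conversely, for $D\in\mathcal D$ and any $\delta>0$, define a lattice $\Lambda$ of density $\delta$ by
$$\Lambda^\circ=\Big\{\mu_{m,l}=\big(m+l\tfrac{D+\delta}2,\ m+l\tfrac{D-\delta}2\big):m,l\in\mathbb Z\Big\}.\tag{6.2}$$
Then
$$Q(\mu_{m,l})=\Big(m^2+Dml+\tfrac{D^2-D}4l^2\Big)-\tfrac{l^2}4(\delta^2-D).\tag{6.3}$$
The bracket is an integral form of non-square discriminant $D$, so it is a nonzero integer for $(m,l)\ne(0,0)$. For $\delta^2=D$ the frame is therefore tight. This proves (i).

### 6.2. Lattices that do not yield frames

We use Ramanujan's evaluation [16]
$$\int_{\mathbb R}\frac{e^{\pi it^2-2\pi iyt}}{\cosh\pi t}\,dt=\frac{ie^{-\pi iy^2}+e^{-\pi i/4}}{\cosh\pi y}.$$
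The right side vanishes when $y^2\equiv\frac74\pmod2$. Odd squares are congruent to $1$ modulo $8$, so it vanishes at all odd multiples of $\sqrt7/2$.

Up to a constant factor, the fractional Fourier transform of $g$ with angle $\pi/4$ is
$$\tilde g(u)=e^{\pi iu^2}\int_{\mathbb R}e^{\pi it^2-2\sqrt2\pi iut}g(t)\,dt.$$
Thus $\tilde g$ vanishes on $a(\mathbb Z+\frac12)$, where $a=\sqrt{7/2}$.

A frame over $a\mathbb Z\times b\mathbb Z$ requires $\sum_j|\tilde g(u-aj)|^2$ to be essentially bounded away from zero [9, Chapter 6]. This function is continuous and vanishes at $u=a/2$. So $\tilde g$ does not yield a frame for any $b>0$.

By symplectic invariance, $g$ does not yield a frame over the corresponding rotation of $a\mathbb Z\times b\mathbb Z$ by $\pi/4$. The direction of the rotation is irrelevant, because $g$ is real. Taking $b=1/(a\delta)$ proves (ii).

### 6.3. The condition number

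Throughout, $\delta$ is large, $\|\cdot\|$ is the $\ell^1$ norm on $\mathbb R^2$, and $d=\operatorname{dist}(\delta^2,\mathcal D)\le4$. We use
$$e^{-\pi|x|}\le\frac{\pi x}{\sinh\pi x}\le C(1+|x|)e^{-\pi|x|}.$$

**The upper estimate.** Take (6.2) with $|\delta^2-D|=d$. For a nonzero integer $N$ and real $y$,
$$\Big|\frac{\sin\pi(N-y)}{\pi(N-y)}\Big|\le2|y|.$$
By (6.1) and (6.3), for $(m,l)\ne(0,0)$,
$$|\mathcal A(\mu_{m,l})|\le Cd\,l^2(1+\|\mu_{m,l}\|)^2e^{-\pi\|\mu_{m,l}\|}.$$
Since $\|\mu_{m,l}\|=\max(|l|\delta,|2m+lD|)$, summation in (3.1) shows that $S_\Lambda/\delta-1$ has operator norm at most $Cd\,\delta^3e^{-\pi\delta}$. This gives the upper estimate in (iii).

**The lower estimate.** Let $\Lambda$ be any lattice of density $\delta$, and put $E=(\kappa(\Lambda)-1)e^{\pi\delta}$. We must show that $E\ge\delta^{-9}d$, so we may assume $E\le\delta^{-8}$. By (3.3) and (6.1), every nonzero $\mu\in\Lambda^\circ$ satisfies
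$$\operatorname{dist}(Q(\mu),\mathbb Z)\le E\,e^{\pi(\|\mu\|-\delta)},\tag{6.4}$$
$$|Q(\mu)|\le\tfrac12\ \Longrightarrow\ \|\mu\|>\delta+3.\tag{6.5}$$

A planar lattice has a basis attaining its successive minima. By Minkowski's second theorem, $\Lambda^\circ$ therefore has a basis with $\|e_1\|\le\|e_2\|$ and $\|e_1\|\|e_2\|\le2\delta$.

Since $\|e_1\|\le\sqrt{2\delta}$, (6.4) and (6.5) give $|Q(e_1)|\ge1-1/\delta$. Hence $\|e_1\|\ge2|Q(e_1)|^{1/2}\ge2-2/\delta$, and
$$\|e_1\|+\|e_2\|\le\|e_1\|+\frac{2\delta}{\|e_1\|}\le\delta+4.$$
The coefficients of $Q$ in this basis are $O(\delta^2)$. By (6.4), applied to $e_1$, $e_2$ and $e_1+e_2$, they differ by $O(E)$ from those of an integral form $Q_0$. The discriminant $D$ of $Q_0$ satisfies
$$|\delta^2-D|=O(\delta^2E).$$
If $D$ is not a square, then $D\in\mathcal D$. So $d=O(\delta^2E)$, and we are done.

Suppose that $D=N^2$ with $N\in\mathbb N$. Then $Q_0$ is a product of two integral linear forms, with coefficients $O(\delta^2)$ and determinant $\pm N$. Their kernels contain vectors $\mu,\mu'\in\Lambda^\circ$ whose coordinates in the basis are $O(\delta^2)$ and which satisfy
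$$|[\mu,\mu']|=N\delta=\delta^2+O(1).\tag{6.6}$$
Both vectors have norm $O(\delta^3)$, and $Q(\mu),Q(\mu')=O(\delta^4E)$.

By (6.5), each of the two vectors has one Cartesian coordinate of modulus greater than $\delta+2$, while the other is $O(\delta^4E)$. If the large coordinates are in the same position, then $|[\mu,\mu']|=O(\delta^7E)=o(1)$. Otherwise $|[\mu,\mu']|>(\delta+2)^2-1$. Both alternatives contradict (6.6). This completes the proof of Theorem 2.2. ∎
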